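# A short proof of the decoupling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decoupling theorem splits, in a range of degrees, the homology of a moduli space of manifolds with marked points and discs. Its known proof identifies the fibre of an evaluation map with the moduli space of the manifold with discs removed. We show that this identification is unnecessary. A surjection on homology suffices, and the exponential map provides one. The resulting proof uses no extensions of diffeomorphism groups, no uniqueness of tubular neighbourhoods and no spectral sequences. It also gives a necessary correction to the statement, concerning fundamental groups.

## 1. The theorem

### Notation

Let $W$ be a compact connected smooth manifold of dimension $d\ge2$. It may be closed or non-orientable. Let $G$ be the group of diffeomorphisms fixing a closed collar of $\partial W$ pointwise, and let $W^\circ$ be the complement of that collar.

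Let $\Theta$ be a $\mathrm{GL}_d$-space. A $\Theta$-structure is an equivariant map from the frame bundle of $W$ to $\Theta$. Fix one, $\rho_W$, and let $X$ be the space of those agreeing with it over $\partial W$. The group $G$ acts on $X$ by $g\rho=\rho\circ dg^{-1}$.

Put $n=m+k$. Fix disjoint embeddings $\phi=(\phi_1,\dots,\phi_n)$ of $D^d$ in $W^\circ$, equally oriented if $W$ is orientable, and let $N$ be the union of their images. The first $m$ are the *marked discs*. The centres of the other $k$ are the *marked points*.

- $\Gamma\subset G$ is the subgroup permuting the marked points and the parametrised marked discs.
- $K\subset\Gamma$ is the subgroup fixing $N$ pointwise.
- $X_N\subset X$ is the space of structures agreeing with $\rho_W$ over $N$.

As in [1, §3.2], $K$ is the diffeomorphism group of $W_n=W\setminus\operatorname{int}N$. Fixing also a collar of the new boundary gives a homotopy equivalent subgroup: conjugate by an isotopy that expands the discs radially.

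Write $/\!/$ for homotopy orbits and a subscript $0$ for the path component of the base point given by $\rho_W$. The three moduli spaces are
$$
\begin{aligned}
M&=(X/\!/G)_0=\mathcal M^\Theta(W,\rho_W),\\
T&=(X/\!/\Gamma)_0=\mathcal M^{\Theta,k}_m(W,\rho_W),\\
A&=(X_N/\!/K)_0=\mathcal M^\Theta(W_n,\rho_W|_{W_n}).
\end{aligned}
$$
The inclusions induce the forgetful map $f:T\to M$ and the disc-filling map $\tau:A\to M$.

If $W$ is orientable and $\Gamma$ preserves orientation, let $L=\mathrm{GL}_d^+$ and let $\mathrm{Fr}$ be the bundle of frames oriented like $\phi$. Otherwise let $L=\mathrm{GL}_d$ and let $\mathrm{Fr}$ be the full frame bundle. The group $H=\Sigma_m\times(\Sigma_k\wr L)$ acts on the right of $\mathrm{Fr}^n$ and $\Theta^n$.

Let $u=(d_0\phi_1,\dots,d_0\phi_n)\in\mathrm{Fr}^n$. The equation $gu=u\,e(g)$ defines a homomorphism $e:\Gamma\to H$. Together with $\rho\mapsto\rho(u)$, it induces
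$$
\mathrm{ev}:T\longrightarrow Y:=(\Theta^n/\!/H)_0=\Theta_0^m/\!/\Sigma_m\times(\Theta/\!/L)_0^k/\!/\Sigma_k .
$$
The *decoupling map* is $D=(f,\mathrm{ev}):T\to M\times Y$.

Let $\widetilde Y\to Y$ be the connected covering associated with the image of $\pi_1T$, and let $\widetilde D:T\to M\times\widetilde Y$ be the based lift of $D$. To form coverings we replace spaces, if necessary, by the realisations of their singular complexes.

Call a map an *$\alpha$-isomorphism* if it induces isomorphisms on $H_i$ for all $i\le\alpha$, with coefficients in any fixed abelian group.

> **Theorem.** Suppose that $\tau$ is an $\alpha$-isomorphism.
>
> 1. The map $\widetilde D$ is an $\alpha$-isomorphism.
> 2. If the map $W\simeq\mathrm{Fr}/\!/L\to\Theta/\!/L$ induced by $\rho_W$ is onto on $\pi_1$, then $\widetilde Y=Y$. Thus $D$ itself is an $\alpha$-isomorphism.

### Relation to the original statement

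This is Basualdo Bonatto's theorem [1, Theorem 3.11], with the same hypothesis and the same range. Theorem A of [1] is the case of orientable $W$ with boundary. All references to [1] are to the arXiv version. Two points need care, and §4 gives a counterexample for each.

First, Theorem A phrases the hypothesis for one disc. It must be read as applying to each of the $n$ successive fillings, or to their composite $\tau$, as in Theorem 3.11.

Second, [1] asserts that the homotopy fibre of $\mathrm{ev}$ is connected, which means $\widetilde Y=Y$. Whenever this holds, part 1 is exactly the printed conclusion. In general, part 1 and the Künneth theorem show that $D$ is an $\alpha$-isomorphism if and only if $\widetilde Y\to Y$ is one. So the Theorem gives the printed conclusion in every case in which that conclusion is true.

The condition in part 2 holds in the standard applications:

- when $(\Theta/\!/L)_0$ is simply connected, as for orientations, framings, spin and $r$-spin structures, and oriented manifolds with a map to a simply connected space;
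- for non-orientable surfaces with trivial or $\mathrm{Pin}^\pm$ structure;
- when $\rho_W$ is $1$-connected, as in the high-dimensional applications in [1, §4.2].

### Previous proofs, and what is new

Bödigheimer and Tillmann [3] proved decoupling for oriented surfaces. Hanbury [7] treated non-orientable surfaces, and Cohen and Madsen [5] treated marked surfaces in a background space. The general proof is in [1], and a condensed version for surfaces is in [2, §3]. Both identify the fibre of $\mathrm{ev}$ with $A$ and compare Serre spectral sequences. In [1] this takes the following ingredients:

- **(a)** the map $e$ is a surjective principal bundle;
- **(b)** the inclusion $K\to\ker e$ is a homotopy equivalence, which rests on the contractibility of spaces of tubular neighbourhoods;
- **(c)** equivariant fibre sequences descend along group extensions to homotopy orbits (Lemmas 2.9 and 2.10, Corollary 2.11);
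- **(d)** a comparison theorem for spectral sequences (Lemma 2.12).

Items (a) and (b) form Lemma 3.6 of [1], imported from Tillmann [11].

We use none of (a)–(d). The new observation is that half of the identification of the fibre $F$ is enough:

> If $A\to F$ is onto in homology and the composite $A\to F\to M$ is an $\alpha$-isomorphism, then $F\to M$ is an $\alpha$-isomorphism.

Indeed, the hypothesis on the composite supplies the missing injectivity. So we only have to show that discs around the marked points *exist* in families.

We keep from [3] the idea of comparing $T$ with a product, and from [1] the use of homotopy extension for $\Theta$-structures. Beyond elementary homotopy theory and the exponential map, we need only the isotopy extension theorem of Palais [9] and Cerf [4], which also underlies the earlier proofs:

**(IE)** Every embedding $j_0:\coprod_nD^d\to W^\circ$ has a neighbourhood $U$ in the space of embeddings and a continuous map $s:U\to G$ with $s(j)\circ j_0=j$.

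## 2. Proof of part 1

The first lemma is the classical induction behind the Leray–Hirsch theorem; compare [8, §4.D].

**Lemma 1.** *Let $q:T\to B$ be a map to a path-connected space, with homotopy fibre $F$. If the restriction of $f:T\to M$ to $F$ is an $\alpha$-isomorphism, then so is $(f,q):T\to M\times B$.*

*Proof.* We may assume that $q$ is a fibration and that $B$ is a CW complex with one vertex. For any fibration $Z\to B$, let $Z_p$ be the part over the $p$-skeleton. Excision and fibre homotopy triviality over discs give
$$
H_i(Z_p,Z_{p-1})\cong\bigoplus_{p\text{-cells}}H_{i-p}(Z_0),
$$
naturally in $Z$. Now $(f,q)$ is a map of fibrations over $B$ and an $\alpha$-isomorphism over the vertex. For $p\ge1$ it is therefore an isomorphism on these relative groups for $i\le\alpha+1$. By induction and the five lemma it is an $\alpha$-isomorphism over every skeleton, hence over $B$. ∎

Let $J=uH\subset\mathrm{Fr}^n$. A point of $J$ amounts to an ordering of the marked discs, an ordering of the marked points, and a frame at each marked point. The group $H$ acts freely and transitively on $J$, commuting with $\Gamma$. Put
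$$
P=(X\times J)/\!/\Gamma ,
$$
and let $a:X/\!/K\to P$ be induced by $\rho\mapsto(\rho,u)$.

We use the following model for $a$. Let $\mathcal E$ be the space of tuples $j=(j_1,\dots,j_n)$ of disjoint embeddings $D^d\to W^\circ$ such that $j_1,\dots,j_m$ are the marked discs in some order and $d_0j\in J$. An element of $G$ carrying one point of $\mathcal E$ to another lies in $\Gamma$. So by (IE) the $\Gamma$-orbits in $\mathcal E$ are open, and $\Gamma\to\Gamma\phi$ is a principal $K$-bundle. Hence
$$
X/\!/K=(X\times\Gamma\phi)/\!/\Gamma
$$
is open and closed in $(X\times\mathcal E)/\!/\Gamma$, and $a$ is induced by $j\mapsto d_0j$.

**Lemma 2.** *Every based map from a connected CW complex $(C,c_0)$ to $P$ has a based lift along $a$.*

*Proof.* The map gives a bundle of decorated manifolds $W_c$ over $C$, with $W_{c_0}=W$. Each fibre has ordered marked discs and ordered frames $v_{m+1}(c),\dots,v_n(c)$ at its marked points. A lift to $(X\times\mathcal E)/\!/\Gamma$ is a continuous choice of disjoint discs with these central frames, missing the marked discs.

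Fix a Riemannian metric $\mu$ on $W$ for which all the $\phi_i$ are isometric. By a partition of unity, extend it to a continuous family of metrics on the $W_c$. For $\lambda\ge0$ and $i>m$, put
$$
j_i^\lambda(x)=\exp\left(\frac{v_i(c)\,x}{\sqrt{1+\lambda|x|^2}}\right),\qquad x\in D^d. \tag{1}
$$
The derivative at $0$ is $v_i(c)$. Call $\lambda$ *good at $c$* if these maps are defined and, together with the marked discs, are disjoint embeddings in $W_c^\circ$.

The map $x\mapsto x/\sqrt{1+\lambda|x|^2}$ is a diffeomorphism from $D^d$ onto the disc of radius $(1+\lambda)^{-1/2}$. So any number larger than a good one is good, and good numbers exist because $\exp$ is a local diffeomorphism at $0$. Since embeddings form an open set, a number good at $c$ is good near $c$. Finally, $0$ is good at $c_0$, where $j_i^0=\phi_i$.

A partition of unity now gives a continuous function $\lambda(c)$, good at each $c$, with $\lambda(c_0)=0$. Formula (1) then defines a based lift to $(X\times\mathcal E)/\!/\Gamma$. It lands in $X/\!/K$ because $C$ is connected. ∎

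*Proof of part 1.* The map $(\rho,v)\mapsto\rho(v)$ is $\Gamma$-invariant, so it defines an $H$-map $\varepsilon:P\to\Theta^n$. We have $P/\!/H=(X\times EH)/\!/\Gamma\simeq X/\!/\Gamma$, where $\Gamma$ acts on $EH$ through $e$. In this model $\varepsilon/\!/H$ is $[\rho,w]\mapsto[\rho(u),w]$, which on the base component is $\mathrm{ev}$. Consider the commutative diagram
$$
\begin{array}{ccccc}
X/\!/K&\xrightarrow{\ a\ }&P&\longrightarrow&P/\!/H\\
\downarrow&&\downarrow{\scriptstyle\varepsilon}&&\downarrow\\
\Theta^n&=&\Theta^n&\longrightarrow&\Theta^n/\!/H .
\end{array}
$$
Let $F_1,F_2,F_3$ be the base components of the homotopy fibres of its three columns. Constant paths give a map $A\to F_1$, and $\tau$ factors as
$$
A\longrightarrow F_1\longrightarrow F_2\longrightarrow F_3\xrightarrow{\ f\ }M .
$$

*The first map is a weak equivalence.* In the coordinates $\phi$, a $\Theta$-structure over $N$ is just a map $N\to\Theta$. Restriction $X\to\operatorname{Map}(N,\Theta)$ is a fibration. To see this, extend the coordinates to slightly larger discs $N'$. A fixed retraction of $N'\times I$ onto $N'\times0\cup(N\cup\partial N')\times I$ extends homotopies over $N$ to homotopies that are constant outside $N'$.

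The fibre of this restriction is $X_N$, and evaluation at the centres is an equivalence $\operatorname{Map}(N,\Theta)\to\Theta^n$. So $X_N$ maps by a $K$-equivariant weak equivalence to the homotopy fibre of $X\to\Theta^n$. Now take homotopy orbits under $K$, which acts trivially on $\Theta^n$.

*The second map is onto in homology.* Take a based CW approximation $C\to F_2$. It consists of a map $C\to P$ and a family of paths in $\Theta^n$. Lift the map by Lemma 2 and keep the paths. This factors the approximation through $F_1$.

*The third map is a weak equivalence.* The right column is a map of bundles over $BH$, and the middle column is the induced map of fibres.

Thus $A\to F_3$ is onto in homology. It is injective in degrees $\le\alpha$ because $\tau$ is. Hence $F_3\to M$ is an $\alpha$-isomorphism.

The lift $T\to\widetilde Y$ is onto on $\pi_1$, so its homotopy fibre is connected and is therefore $F_3$. Lemma 1, with $B=\widetilde Y$, finishes the proof. ∎

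## 3. Proof of part 2

This section verifies the connectedness of the fibre, which [1] leaves implicit.

A loop in $Y$ is represented by an element $h\in H$ and a path $\omega$ in $\Theta^n$ from $\rho_W(u)$ to $\rho_W(uh)$. Over points in its image, $\rho_W:\mathrm{Fr}\to\Theta$ has the same homotopy fibre as $W\to\Theta/\!/L$. By assumption this fibre is connected. So, after a homotopy fixing its ends, $\omega(t)=\rho_W(v_t)$ for a path $v_t$ in $\mathrm{Fr}^n$ from $u$ to $uh$. Since $d\ge2$, general position lets us assume that the $n$ underlying points stay distinct and in $W^\circ$.

Apply formula (1) to all $n$ frames of $v_t$, using the metric $\mu$ and one large $\lambda$. This gives a path of embeddings of $n$ discs. Prolong it at its start by lowering $\lambda$ to $0$. Prolong it at its end by lowering $\lambda$ to $0$ on the first $m$ discs only. Neither operation changes the central frames, and the resulting path runs from $\phi$ to a point of $\mathcal E$.

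By (IE) this path has the form $g_t\phi$, for a path $g_t$ in $G$ with $g_0=1$. Then $g_1\in\Gamma$ and $e(g_1)=h$. The path $\rho_W\circ dg_t$ in $X$ and the element $g_1$ represent a loop in $T$, which $\mathrm{ev}$ takes to the given loop. Hence $\widetilde Y=Y$. ∎

## 4. Two examples

These examples justify the two remarks on the statement in §1. They are not used in the proof.

Take $W=D^2$, $m=0$ and $\Theta=\mathrm{GL}_2\times S$, where $S$ is a point or a circle with trivial action. Let $\rho_W$ be the standard framing together with a constant map to $S$. Then $X\simeq\Omega^2(\mathrm{GL}_2^+\times S)$ is weakly contractible, and $G$ is contractible by Smale's theorem [10]. So $M\simeq *$, the space $T$ is equivalent to the unordered configuration space of $k$ points in the open disc, and $Y\simeq S^k/\!/\Sigma_k$, where $S^k$ denotes the $k$-fold product.

Now remove one disc. The diffeomorphism group of the resulting annulus has contractible components, indexed by the powers of the Dehn twist [6]. Its space of structures has weakly contractible components, indexed by $\mathbb Z\times\pi_1S$. The integer is the winding number of the framing along a radial arc, and the Dehn twist changes it by $\pm1$. So every component of the moduli space of the annulus is weakly contractible. In particular, filling one disc is a weak equivalence on the base components.

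**One disc is not enough.** Let $S$ be a point and $k=2$. Then $H_1(T;\mathbb Z)=\mathbb Z$, whereas $H_1(M\times Y;\mathbb Z)=\mathbb Z/2$. So the hypothesis on $\tau$ cannot be replaced by the one-disc hypothesis for $W$ alone.

**The covering is needed.** Let $S$ be a circle and $k=1$. Then $\tau$ is a weak equivalence and $T\simeq *$, but $M\times Y$ is equivalent to a circle. So $D$ is not an isomorphism on $H_1$. Here $\widetilde Y$ is contractible, in agreement with the Theorem.
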